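\documentclass[showpacs,preprintnumbers,amsmath,amssymb,floatfix]{revtex4-1}

\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Einstein and M\o ller energy-momentum complexes for stationary regular black holes: when must the energy be negative?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Einstein and M\o ller energy distributions of regular black holes are studied without assuming spherical symmetry. Both are obtained in closed form for the rotating generalization of the Balart--Vagenas black hole. For an arbitrary mass function, rotation is shown to make both energies negative in the core, and optimal bounds are derived. In particular, the M\o ller energy falls below $-a/\pi$, where $a$ is the angular momentum per unit mass. The M\o ller density is further shown to be negative somewhere in every regular stationary Kerr--Schild metric with a positive profile and an outward congruence on an enclosing surface. Outside the Kerr--Schild class the situation is reversed: uniformly small changes of any stationary metric bring its M\o ller density uniformly close to any compactly supported redistribution with the same total. As a consequence, the Balart--Vagenas and Kerr black holes admit smooth cores of strictly positive M\o ller density.
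\end{abstract}

\maketitle

\section{Introduction}

General Relativity assigns a total energy to an isolated system, but it does not single out a distribution of that energy in space. The complexes of Einstein \cite{einstein} and M\o ller \cite{moller} are two classical proposals for such a distribution. For Kerr--Schild metrics with a geodesic congruence, the Einstein energy agrees with those of Landau--Lifshitz, Papapetrou and Weinberg \cite{gg,acv}. For stationary metrics, the M\o ller energy is the mass of Tolman and Komar \cite{komar}.

These prescriptions have been applied to many static regular black holes \cite{static}. Radinschi, Rahaman, Grammenos and Islam \cite{rrgi} treated the solution of Balart and Vagenas \cite{bv}. They found a positive Einstein energy, but a M\o ller energy that is negative near the centre, and they suggested that the nonlinear electrodynamics source may be responsible.

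The general results on this sign that are known to us concern static metrics. Zaslavskii \cite{zas} proved that a spherical black hole with a regular centre has negative Tolman mass inside its innermost non-degenerate horizon, and he proposed the extension to rotating black holes as an open problem. Ridgway and Wise \cite{rw} used the Komar density to show that regular, horizonless, spherical Kerr--Schild sources cannot obey both the weak and the strong energy conditions. For rotating regular metrics of Kerr type, the Komar mass has been computed \cite{kgw} and the weak energy condition is known to fail in the core \cite{wec}. These works do not determine how much negative energy is required, or whether a regular black hole can avoid it.

We answer both questions. Theorem 1 gives the optimal amount of negative Einstein and M\o ller energy for metrics of Kerr type. Theorem 2 shows that negative M\o ller density is forced in the Kerr--Schild class, with no spatial symmetry, geodesic condition or field equation. Theorem 3 shows that among general stationary metrics the M\o ller density can be redistributed at will. It yields regular black holes with no negative M\o ller energy in any region, so that the obstruction found in \cite{zas} does not survive rotation.

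The paper is organized as follows. Section 2 introduces the metrics and Section 3 the two complexes. Section 4 contains the energy distributions in the Kerr--Schild class, and Section 5 the construction of positive distributions. Limiting cases and the scope of the results are discussed in Section 6. We set $c=G=1$ and use the signature $(+,-,-,-)$, with Greek indices for spacetime and Latin indices for space. The operators $\nabla$, $\dv$ and $\curl$ are the Euclidean ones in the coordinates $\{x,y,z\}$, and $B$ always denotes a bounded connected domain with smooth boundary.

\section{Description of the Regular Black Hole Metrics}

A stationary Kerr--Schild metric has the line element
\begin{equation}
ds^2=dt^2-d\bm x^2-2H\,(dt+\bm n\cdot d\bm x)^2,\qquad |\bm n|=1,
\label{KS}
\end{equation}
with $H$ and $\bm n$ independent of $t$. We call it regular if its components are smooth on all of $\mathbb R^4$. The field $\bm n$ need only be defined where $H\neq0$. With $l^\mu=(1,-\bm n)$ one has $g^{\mu\nu}=\eta^{\mu\nu}+2Hl^\mu l^\nu$ and $\sqrt{-g}=1$.

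The Kerr congruence with parameter $a\ge0$ is defined by
\begin{equation}
x+iy=(r+ia)e^{i\psi}\sin\theta,\qquad z=r\cos\theta,\qquad
\bm n=\frac{\partial\bm x}{\partial r},\qquad r\ge0 .
\label{cong}
\end{equation}
Its lines are straight, so $(\bm n\cdot\nabla)\bm n=0$. Put $\Sigma=r^2+a^2\cos^2\theta$ and $d\Omega=\sin\theta\,d\theta\,d\psi$. Then $d\bm x^2=(dr-a\sin^2\theta\,d\psi)^2+\Sigma(d\theta^2+\sin^2\theta\,d\psi^2)$, and therefore
\begin{equation}
d^3x=\Sigma\,dr\,d\Omega,\qquad
\nabla r\cdot\nabla H=\frac{(r^2+a^2)\partial_rH+a\,\partial_\psi H}{\Sigma}.
\label{flat}
\end{equation}
For $a>0$ the surfaces $r=\text{const}$ are spheroids, which collapse at $r=0$ to the disc $D=\{z=0,\ x^2+y^2\le a^2\}$. The component $n_z=\cos\theta$ has opposite signs on the two faces of $D$. Continuity of $g_{0z}=-2Hn_z$ and of $g_{00}=1-2H$ therefore requires
\begin{equation}
H=0\quad\text{on }D .
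\label{disc}
\end{equation}

The usual rotating regular black holes belong to the G\"urses--G\"ursey family \cite{gg}, given by (\ref{KS}), (\ref{cong}) and
\begin{equation}
H=\frac{r\,m(r)}{\Sigma}.
\label{GG}
\end{equation}
Their horizons are the zeros of $\Delta=r^2+a^2-2rm(r)$, and the largest zero $r_+$ is the event horizon. Our main example is the Fermi--Dirac mass function of \cite{bv},
\begin{equation}
m(r)=M\left(\frac{2}{e^{s/\beta}+1}\right)^{\beta},\qquad s=\frac{q^2}{Mr},
\qquad M,\beta>0,\quad q\neq0 .
\label{BV}
\end{equation}
For $a=0$ this is the static metric studied in \cite{rrgi}, with $g_{00}=f(r)=1-2m/r$. For $\beta\to\infty$ it becomes the rotating metric of \cite{ghosh}.

The metric defined by (\ref{BV}) is regular for every $a$. Indeed, on bounded sets every Cartesian derivative of $r$, $\bm n$ and $1/\Sigma$ is bounded by a power of $1/r$, whereas $m$ and its derivatives vanish faster than any power of $r$. Moreover $r^2$ is a locally Lipschitz function of $\bm x$ that vanishes on $D$. Hence $g_{\mu\nu}-\eta_{\mu\nu}$ and all its derivatives vanish faster than any power of the distance to $D$.

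\section{Einstein and M\o ller Energy-Momentum Complexes}

The Einstein and M\o ller superpotentials are, respectively,
\begin{align}
h_\nu^{\mu\rho}&=\frac{g_{\nu\tau}}{\sqrt{-g}}
\left[-g\left(g^{\mu\tau}g^{\rho\kappa}-g^{\rho\tau}g^{\mu\kappa}\right)\right]_{,\kappa},
\label{hE}\\
\mathcal M_\nu^{\mu\rho}&=\sqrt{-g}\,
\left(\partial_\kappa g_{\nu\tau}-\partial_\tau g_{\nu\kappa}\right)g^{\mu\kappa}g^{\rho\tau}.
\label{hM}
\end{align}
The energy-momentum in a domain $B$ of a slice $t=\text{const}$ is $(16\pi)^{-1}\oint h_\nu^{0i}dS_i$ in the first prescription and $(8\pi)^{-1}\oint\mathcal M_\nu^{0i}dS_i$ in the second. We denote the two energies by $E_E$ and $E_M$. With $F_{\kappa\tau}=\partial_\kappa g_{0\tau}-\partial_\tau g_{0\kappa}$, Gauss' theorem gives
\begin{equation}
E_M(B)=\int_B\sigma\,d^3x,\qquad 4\pi\sigma=\dv\bm X,\qquad
X^i=\tfrac12\sqrt{-g}\,F^{0i}.
\label{sigma}
\end{equation}

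For a stationary metric, the M\o ller density $\sigma$ is the Tolman density $\sqrt{-g}\,(T^0_0-T^i_i)$. It is the time component of the Komar current $\mathcal J^\mu=(8\pi)^{-1}\partial_\rho(\sqrt{-g}F^{\mu\rho})$ of the Killing field $\partial_t$. An axisymmetric stationary metric is called circular if, in suitable coordinates, it is invariant under $(t,\varphi)\to(-t,-\varphi)$. In that case $\mathcal J^\mu$ has only $t$ and $\varphi$ components, so $\sigma$ is unchanged when an axisymmetric function is added to $t$.

Any stationary metric with spacelike slices can be written as
\begin{equation}
ds^2=V\,dt^2-2b_i\,dx^i dt-\gamma_{ij}\,dx^idx^j,\qquad
S^i=\gamma^{ij}b_j,\qquad U=V+b_iS^i>0,
\label{ADM}
\end{equation}
with $\gamma$ positive definite. Here $g^{00}=1/U$, $g^{0i}=-S^i/U$, $g^{ij}=-\gamma^{ij}+S^iS^j/U$ and $-g=U\det\gamma$. It follows that $F^{0i}=-U^{-1}\gamma^{ij}(F_{0j}-S^kF_{kj})$, and hence
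\begin{equation}
\bm X=A\alpha,\qquad
A^{ij}=\frac12\sqrt{\frac{\det\gamma}{U}}\;\gamma^{ij},\qquad
\alpha=dV-\iota_S\,db ,
\label{XA}
\end{equation}
where $(\iota_S\,db)_j=S^k(\partial_kb_j-\partial_jb_k)$.

\section{Energy and Momentum Distribution for Regular Kerr--Schild Black Holes}

\subsection{The energy distributions}

For the metric (\ref{KS}) we have $F_{0j}=2\partial_jH$. The covector $v_\tau=l^\kappa F_{\kappa\tau}$ has components $v_0=2\,\bm n\cdot\nabla H$ and $v_j=\bm n\cdot\nabla(2Hn_j)$. Raising indices gives $F^{0i}=-2\partial_iH-2H(v_i-v_0n_i)$, that is,
\begin{equation}
\bm X=-\nabla H-2H^2(\bm n\cdot\nabla)\bm n .
\label{XKS}
\end{equation}
For a geodesic congruence this is the known relation $4\pi\sigma=-\nabla^2H$ \cite{mow,rw}.

In (\ref{hE}) the terms of the bracket that are quadratic in $H$ cancel. For a geodesic congruence the differentiated bracket is orthogonal to $l_\tau$, so $g_{\nu\tau}$ may be replaced by $\eta_{\nu\tau}$ \cite{gg,acv}. Thus
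\begin{equation}
h_0^{0i}=2n_i\dv(H\bm n)-2\partial_iH .
\label{hKS}
\end{equation}

Now take the congruence (\ref{cong}), and write $\langle\,\cdot\,\rangle=(4\pi)^{-1}\int\cdot\;d\Omega$. By (\ref{flat}), (\ref{XKS}) and (\ref{hKS}), the energies inside the spheroid of radius $r$ are
\begin{equation}
E_M=-(r^2+a^2)\frac{d\langle H\rangle}{dr},\qquad
E_E=\frac12\frac{d\langle\Sigma H\rangle}{dr}+\frac12E_M .
\label{Eavg}
\end{equation}
Since $\langle r/\Sigma\rangle=a^{-1}\arctan(a/r)$, for the family (\ref{GG}) these become
\begin{equation}
E_E=m-K_E\,m',\qquad E_M=m-K_M\,m',
\label{E}
\end{equation}
where
\begin{equation}
K_M=\frac{r^2+a^2}{a}\arctan\frac ar
=r+r\left\langle\frac{a^2\sin^2\theta}{\Sigma}\right\rangle,\qquad
K_E=\frac{K_M-r}{2}.
\label{K}
\end{equation}
The expression for $E_M$ is the Komar mass of \cite{kgw}. For $m=M-q^2/2r$ one recovers the Kerr--Newman energies of \cite{acv,cdf}. The metric and the spheroid are invariant under rotations about the $z$ axis and under $z\to-z$, so $P_x=P_y=P_z=0$ in both prescriptions.

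For the mass function (\ref{BV}), the logarithmic slope is
\begin{equation}
\zeta(r)=\frac{rm'}{m}=\frac{s}{1+e^{-s/\beta}},
\label{zeta}
\end{equation}
and we obtain
\begin{equation}
E_{E,M}=\left(\frac{2}{e^{s/\beta}+1}\right)^{\beta}
\left[M-\frac{q^2K_{E,M}}{r^2\left(1+e^{-s/\beta}\right)}\right].
\label{EBV}
\end{equation}
At $a=0$ we have $K_E=0$ and $K_M=r$, and (\ref{EBV}) reduces to eqs.~(23) and (26) of \cite{rrgi}.

The sign of (\ref{EBV}) is that of $1-\zeta K/r$. The function $\zeta$ decreases strictly from $\infty$ to $0$, while $K/r$ is non-increasing in $r$ and increasing in $a$. Hence $E_M<0$ exactly on an interval $0<r<r_M$. For $a>0$ also $E_E<0$, exactly on a smaller interval $0<r<r_E$. Both radii grow with $a$.

At the event horizon, $\Delta=0$ and $\Delta'\ge0$ give $\zeta\le(r_+^2-a^2)/(r_+^2+a^2)$. Since $\zeta>0$ and $K_M\le(r^2+a^2)/r$, for $a>0$ we get $\zeta K_M/r<1$ there, and
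\begin{equation}
\max(a,r_M)<r_+ .
\label{hidden}
\end{equation}
For $a=0$ we have $E_M=r^2f'/2$. If there are two distinct horizons $r_\pm$, Rolle's theorem gives $r_-<r_M<r_+$, so (\ref{hidden}) holds again.

\subsection{Optimal bounds}

Let $a>0$, and let $m$ be any mass function that is continuous at $r=0$ with $m(0)=0$, as (\ref{disc}) requires, and is $C^1$ for $r>0$. This includes the rotating Bardeen and Hayward metrics. In either prescription $K$ is continuous and positive on $[0,\infty)$, so we may set $I(r)=\int_0^rdr'/K(r')$. Equation (\ref{E}) reads $(me^{-I})'=-Ee^{-I}/K$. Integration gives the sum rule
\begin{equation}
\int_0^R E(r)\,\frac{e^{-I(r)}}{K(r)}\,dr=-m(R)\,e^{-I(R)} .
\label{sum}
\end{equation}
In the M\o ller case $e^{-I_M}=(2/\pi)\arctan(a/r)$.

\begin{theorem}
Let $a>0$ and $m(R)>0$. There are radii $r_1,r_2\in(0,R)$ with
\begin{equation}
E_E(r_1)\le-\frac{m(R)}{e^{I_E(R)}-1},\qquad
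E_M(r_2)\le-m(R)\,\frac{\arctan(a/R)}{\arctan(R/a)} .
\label{bounds}
\end{equation}
If the metric has a horizon, then at some radius inside it
\begin{equation}
E_M<-\frac a\pi .
\label{api}
\end{equation}
Neither bound in (\ref{bounds}), nor the constant $1/\pi$, can be improved, even among regular metrics that are exactly Kerr for $r\ge R$.
\end{theorem}

\noindent\textit{Proof.} The weight in (\ref{sum}) is positive and has integral $1-e^{-I(R)}$. The weighted mean of $E$ is therefore $-m(R)/(e^{I(R)}-1)$, which proves (\ref{bounds}). If $R$ is a horizon, then $m(R)=(R^2+a^2)/2R$, and the second bound equals
\[
-\frac{a\,K_M(R)}{2R\arctan(R/a)} .
\]
This is less than $-a/\pi$, because $K_M(R)>R$ and $\arctan(R/a)<\pi/2$.

For optimality, fix one prescription and $M>0$. Take smooth functions $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1$ vanish for $r\le R-\delta$ and equal $1$ for $r\ge R$. Let $\chi_2$ have compact support in $(0,R)$ and equal $1$ on $[\delta,R-\delta]$. Solve $m-Km'=M\chi_1-d\chi_2$ with $m(0)=0$. By (\ref{sum}), exactly one constant $d$ gives $m(R)=M$, and $d\to M/(e^{I(R)}-1)$ as $\delta\to0$. This $m$ vanishes near $r=0$ and equals $M$ for $r\ge R$, so the metric is regular, and $E\ge-d$ everywhere. Finally, take $R=M+\sqrt{M^2-a^2}$ and let $a/M\to0$. The M\o ller bound divided by $a$ then tends to $-1/\pi$. $\square$

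The M\o ller bounds hold for every regular metric built on the congruence (\ref{cong}), even if $H$ is not axisymmetric. To see this, define $m=a\langle H\rangle/\arctan(a/r)$. Then (\ref{Eavg}) gives $E_M=m-K_Mm'$, and (\ref{disc}) gives $m(0)=0$. On a null spheroid $2H=(R^2+a^2)/\Sigma$, so again $m(R)=(R^2+a^2)/2R$.

\subsection{Arbitrary congruences}

We need a form of the weak maximum principle, here and in Section 5. The proof is the standard truncation argument (compare Section 8.1 of \cite{gt}).

\begin{lemma}
Let $A$ be a bounded, uniformly positive matrix field on $B$, and let $\bm c$ be a bounded vector field. Suppose that $v\in W^{1,2}(B)\cap C(\overline B)$ satisfies $\dv(A\nabla v+\bm c\,v)\le0$ weakly, and that $v\ge0$ on $\partial B$. Then $v\ge0$ in $B$.
\end{lemma}

\noindent\textit{Proof.} Test the inequality with $v_\epsilon=\min(\max(-v,0),\epsilon)$. Its gradient equals $-\nabla v$ on $B_\epsilon=\{-\epsilon<v<0\}$ and vanishes almost everywhere else. The Cauchy--Schwarz inequality gives $\|\nabla v_\epsilon\|_2\le C\epsilon|B_\epsilon|^{1/2}$. By the Sobolev inequality, $|\{v\le-\epsilon\}|^{1/6}\le C'|B_\epsilon|^{1/2}$. The right side tends to zero with $\epsilon$, so the open set $\{v<0\}$ is empty. $\square$

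\begin{theorem}
Let (\ref{KS}) be any regular stationary Kerr--Schild metric. Suppose that, on the boundary of a ball or solid spheroid $B$, one has $H>0$ and $\bm n$ points outward. Then $\sigma<0$ somewhere in $B$.
\end{theorem}

\noindent\textit{Proof.} Put $\bm c=2H(\bm n\cdot\nabla)\bm n$ where $H\neq0$, and $\bm c=0$ elsewhere. The field $2Hn_i=-g_{0i}$ is smooth, and $\bm c$ is the part of $(\bm n\cdot\nabla)(2H\bm n)$ orthogonal to $\bm n$. Hence $\bm c$ is bounded. By (\ref{XKS}), $\bm X=-\nabla H-\bm cH$. This also holds at the zeros of $H$, where $g^{\mu\nu}=\eta^{\mu\nu}$.

Assume that $\sigma\ge0$ in $B$. Then $\dv(\nabla H+\bm cH)\le0$, and Lemma 1 gives $H\ge0$. The weak Harnack inequality (Theorem 8.18 of \cite{gt}) bounds the mean of such a non-negative supersolution over a small ball by a constant times its infimum over the concentric ball of half the radius. The zero set of $H$ is thus open as well as closed. Since $H>0$ near $\partial B$, it is empty.

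It follows that $n_i=-g_{0i}/2H$ is a continuous unit vector field on $\overline B$ that points outward on the boundary. By Brouwer's theorem no such field exists. $\square$

The hypotheses hold on every large sphere if $H\sim M/|\bm x|$ with $M>0$ and $\bm n$ is asymptotically radial. No horizon is needed.

\section{Regular Black Holes with a Positive M\o ller Energy Distribution}

\subsection{Redistribution of the M\o ller energy}

Theorem 2 rests on the fact that $\bm X$ is a gradient up to a term proportional to $H$. In the general formula (\ref{XA}), the term $\iota_S\,db$ has no such structure. A small, rapid oscillation of $b$ makes $db$ large, and a matching oscillation of $\gamma$ makes $S$ oscillate in phase with $db$. Their product has a non-zero mean, which can be prescribed.

The use of such corrugations goes back to Nash \cite{nash}, and the following statement is in the spirit of Lohkamp's approximation theorem for scalar curvature \cite{lohkamp}.

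\begin{theorem}
Let $g$ be a smooth stationary metric (\ref{ADM}) on a neighbourhood of $\mathbb R\times\overline B$, with M\o ller density $\sigma$. Let $\sigma_*$ be a smooth function such that $\sigma_*-\sigma$ has compact support in $B$ and zero integral. Then there are smooth stationary metrics $g_k$, equal to $g$ outside a compact subset of $B$, such that
\[
g_k\to g\quad\text{and}\quad\sigma_k\to\sigma_*\qquad\text{uniformly}.
\]
If $g$, $B$ and $\sigma_*$ are axisymmetric, the $g_k$ can be chosen axisymmetric. If in addition $g$ is invariant under $(t,\varphi)\to(-t,-\varphi)$ in $B$, so are the $g_k$.
\end{theorem}

\noindent\textit{Proof. Step 1: the required flux.} Choose a smooth connected domain $B'$, with closure in $B$, that contains the support of $\sigma_*-\sigma$. The Neumann problem
\[
\dv(A\,d\Phi)=4\pi(\sigma_*-\sigma)\ \text{ in }B',\qquad
A\,d\Phi\ \text{ tangent to }\partial B',
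\]
has a solution $\Phi\in C^\infty(\overline{B'})$, because the source has zero integral. The bounded field
\begin{equation}
\bm X_*=\bm X+1_{B'}\,A\,d\Phi
\label{Xstar}
\end{equation}
then satisfies $\dv\bm X_*=4\pi\sigma_*$ weakly in $B$.

\textit{Step 2: a generic shift.} Let $Z=\{d\Phi\neq0\}\subset B'$. The subsets of $Z$ on which $d\Phi\wedge(dx+\tau\,dy)=0$ are disjoint for different constants $\tau$, so all but countably many have measure zero. Hence there is a smooth one-form $b_0$ with $d\Phi\wedge b_0\neq0$ almost everywhere on $Z$. By the same argument, $d\Phi\wedge(b+\tau b_0)\neq0$ almost everywhere on $Z$ for arbitrarily small $\tau$.

Fix $\chi_0\in C_c^\infty(B)$ equal to $1$ on $B'$, and denote its support by $Q$. Replace $b$ by $b+\tau\chi_0b_0$. This change tends to zero with all derivatives as $\tau\to0$. In Step 3, unprimed symbols refer to the metric so modified.

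The open set $\mathcal O=\{d\Phi\wedge b\neq0\}$ has full measure in $Z$. We can therefore choose $j\in C_c^\infty(\mathcal O)$, with $0\le j\le1$, so that $(1_{B'}-j^2)\,d\Phi$ is arbitrarily small in $L^4$.

\textit{Step 3: the corrugation.} On $\mathcal O$, write the part of $b$ that is $\gamma$-orthogonal to $d\Phi$ as $w\,e$, where $w>0$ and $e$ is a $\gamma$-unit one-form. Define
\[
\Pi=\gamma-e\otimes e-\frac{d\Phi\otimes d\Phi}{|d\Phi|_\gamma^2},\qquad
p=e\otimes e+\left(1-\frac{w^2}{U}\right)\Pi .
\]
With $e^\sharp=\gamma^{-1}e$ we have
\[
e(S)=w,\qquad p(S,\cdot)=w\,e,\qquad p(e^\sharp,\cdot)=e,\qquad
\operatorname{tr}_\gamma p=2-\frac{w^2}{U}.
\]
For a large constant $\lambda$, put $\varepsilon=-2\lambda^{-1/3}(j/w)\cos\lambda\Phi$ and
\begin{equation}
\begin{split}
\gamma'&=\gamma+\varepsilon\,p,\\
b'&=b+\lambda^{-2/3}j\sin(\lambda\Phi)\,e,\\
V'&=V-\lambda^{-2/3}jw\sin\lambda\Phi-\frac{j^2}{2\lambda}\sin2\lambda\Phi .
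\end{split}
\label{corr}
\end{equation}
For large $\lambda$ this is a smooth metric of the form (\ref{ADM}). The error terms below are uniform in space, for fixed $\tau$ and $j$.

Up to errors $O(\lambda^{-2/3})$,
\[
S'=S-\varepsilon w\,e^\sharp,\qquad U'=U-\varepsilon w^2,\qquad
\gamma'^{-1}e=(1-\varepsilon)e^\sharp,\qquad
\sqrt{\frac{\det\gamma'}{U'}}=(1+\varepsilon)\sqrt{\frac{\det\gamma}{U}} .
\]
The coefficient of $\Pi$ in $p$ was chosen to give the last relation. In consequence
\begin{equation}
A'e=Ae+O(\lambda^{-2/3}),\qquad A'=A+O(\lambda^{-1/3}).
\label{Ae}
\end{equation}
Again up to errors $O(\lambda^{-2/3})$,
\begin{align*}
db'&=db+\lambda^{1/3}j\cos(\lambda\Phi)\,d\Phi\wedge e,\\
\iota_{S'}(d\Phi\wedge e)&=d\Phi(S)\,e-w(1-\varepsilon)\,d\Phi,\\
dV'&=dV-\lambda^{1/3}jw\cos(\lambda\Phi)\,d\Phi-j^2\cos(2\lambda\Phi)\,d\Phi .
\end{align*}
We insert these into $\alpha'=dV'-\iota_{S'}db'$ and use $-\lambda^{1/3}jw\varepsilon\cos\lambda\Phi=j^2(1+\cos2\lambda\Phi)$. The result is
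\begin{equation}
\alpha'=\alpha+j^2d\Phi-\lambda^{1/3}j\,d\Phi(S)\cos(\lambda\Phi)\,e+O(\lambda^{-1/3}).
\label{alphap}
\end{equation}

The vector $\bm T=-j\,d\Phi(S)\,Ae$ satisfies $\bm T\cdot\nabla\Phi=0$. Therefore
\[
\bm\Psi=\lambda^{-2/3}\sin(\lambda\Phi)\,\frac{\bm T\times\nabla\Phi}{|\nabla\Phi|^2}
\]
has $\curl\bm\Psi=\lambda^{1/3}\cos(\lambda\Phi)\,\bm T+O(\lambda^{-2/3})$. Combining this with (\ref{Ae}) and (\ref{alphap}), we find
\begin{equation}
\bm X'=\bm X+j^2A\,d\Phi+\curl\bm\Psi+O(\lambda^{-1/3}).
\label{Xp}
\end{equation}
Furthermore, $|\bm\Psi|\le C\lambda^{-2/3}$ with $C$ independent of $j$ and of small $\tau$. Differentiating $U'=V'+\gamma'^{-1}(b',b')$ gives $|\nabla U'|\le2\lambda^{2/3}jw|\nabla\Phi|+O(\lambda^{1/3})$. For large $\lambda$ the product $|\bm\Psi||\nabla U'|$ is thus bounded independently of $\tau$ and $j$.

Choosing first $\tau$, then $j$, and then $\lambda$, we obtain smooth metrics $\hat g_k$ that equal the original $g$ outside $Q$ and converge to it uniformly. Their fluxes have the form $\bm X_k=\bm Y_k+\curl\bm\Psi_k$, where
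\begin{equation}
\bm Y_k\to\bm X_*\ \text{in }L^4,\qquad \bm\Psi_k\to0\ \text{uniformly},\qquad
|\bm Y_k|+|\bm\Psi_k||\nabla U_k|\le C .
\label{seq}
\end{equation}

\textit{Step 4: removal of the error.} Consider the metric $\hat g_k+u\,dt^2$. By (\ref{XA}) its flux is $G(\bm X_k+A_k\nabla u)$, where $G=(1+u/U_k)^{-1/2}$. Since $\dv(G\curl\bm\Psi_k)=\dv(\bm\Psi_k\times\nabla G)$, its density equals $\sigma_*$ precisely when
\begin{equation}
\mathcal F_k(u):=\dv\left[G(\bm Y_k+A_k\nabla u)
-\frac{G^3}{2U_k}\,\bm\Psi_k\times\left(\nabla u-\frac{u\,\nabla U_k}{U_k}\right)\right]
-4\pi\sigma_*=0 .
\label{Fk}
\end{equation}
We regard $\mathcal F_k$ as a map from $W_0^{1,4}(B)$ to $W^{-1,4}(B)$, and recall that $W^{1,4}$ embeds in $C^{0,1/4}$. By (\ref{seq}), the maps $\mathcal F_k$ are defined on a fixed ball about $u=0$ and have uniformly bounded second derivatives there. Also $\mathcal F_k(0)=\dv(\bm Y_k-\bm X_*)\to0$. The derivative at zero is
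\[
L_kv=\dv(\hat A_k\nabla v+\bm c_kv),
\]
where $\hat A_k\to A$ uniformly and the $\bm c_k$ are uniformly bounded.

We claim that $L_k$ has a uniformly bounded inverse for large $k$. The operator $\dv(A\nabla\,\cdot\,)$ has smooth coefficients and is an isomorphism from $W_0^{1,4}$ to $W^{-1,4}$ \cite{simader}. Since $L_k$ differs from it by a small operator and a compact one, $L_k$ is Fredholm of index zero. If the claim failed, there would be a subsequence with $\|v_k\|=1$ and $L_kv_k\to0$. We may assume that $v_k\to v$ weakly and uniformly, and that $\bm c_k\to\bm c$ weak-$*$ in $L^\infty$. Then $\dv(A\nabla v+\bm cv)=0$, and Lemma 1 applied to $\pm v$ gives $v=0$. It follows that
\[
\dv(A\nabla v_k)=L_kv_k-\dv\left[(\hat A_k-A)\nabla v_k+\bm c_kv_k\right]\to0,
\]
which contradicts $\|v_k\|=1$.

For large $k$ the map $u\mapsto u-L_k^{-1}\mathcal F_k(u)$ is therefore a contraction of a fixed small ball. Its unique fixed point $u_k$ solves (\ref{Fk}), and $\|u_k\|\le C\|\mathcal F_k(0)\|\to0$. For each $k$, the function $u_k$ is a H\"older continuous weak solution of $\dv[G(\bm X_k+A_k\nabla u)]=4\pi\sigma_*$, whose coefficients are smooth in $(\bm x,u)$. Repeated use of interior Schauder regularity (Sections 8.11 and 6.4 of \cite{gt}) shows that $u_k$ is smooth in $B$.

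\textit{Step 5: matching to $g$.} In $B\setminus Q$ the equation reads
\[
\dv(GA\nabla u_k)=\dv[(1-G)\bm X],
\]
where $A$, $U$ and $\bm X$ are those of $g$. Since $u_k\to0$ in $C^{0,1/4}$, the interior Schauder estimates give $u_k\to0$ in $C^{1,1/4}$, and then in $C^{2,1/4}$, on compact subsets of $B\setminus Q$.

Fix $\chi\in C_c^\infty(B)$ equal to $1$ near $Q$, and set $g_k=\hat g_k+\chi u_k\,dt^2$. Its density equals $\sigma_*$ near $Q$ and outside the support of $\chi$. On the remaining compact subset of $B\setminus Q$ we have $g_k\to g$ in $C^2$, so $\sigma_k\to\sigma=\sigma_*$ uniformly there.

In the axisymmetric case, choose $B'$ and all cut-off functions axisymmetric. Then $\Phi$ is axisymmetric by uniqueness up to a constant, and we may take $b_0=\gamma(\partial_\varphi,\cdot)$. The metric (\ref{corr}) is axisymmetric, and so is $u_k$ by uniqueness. Under the additional symmetry, $V$, $\gamma$, $p$ and $u_k$ are even with respect to $\varphi\to-\varphi$, while $b$, $b_0$ and $e$ are odd. That symmetry is therefore preserved as well. $\square$

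Suppose in particular that
\begin{equation}
E_M(B)>0\qquad\text{and}\qquad\sigma>0\ \text{on }\partial B .
\label{crit}
\end{equation}
Let $0\le\chi\le1$ be a cut-off that equals $1$ near $\partial B$ and is supported in a thin collar where $\sigma>0$. If the collar is thin enough, $\sigma_*=\chi\sigma+(1-\chi)\sigma_0$ has integral $E_M(B)$ for some constant $\sigma_0>0$. This function is positive on $\overline B$. By Theorem 3, condition (\ref{crit}) thus suffices to make the density positive throughout $\overline B$.

\subsection{The Balart--Vagenas and Kerr black holes}

The function $r/\Sigma$ is harmonic for $r>0$. For the family (\ref{GG}), the relation $4\pi\sigma=-\nabla^2H$ therefore gives
\[
4\pi\sigma=-\frac{r}{\Sigma^2}\left[(r^2+a^2)m''+2rm'
+\frac{2(r^2+a^2)m'}{r}\,\frac{a^2\cos^2\theta-r^2}{\Sigma}\right].
\]
If $m'\ge0$, the bracket is largest at the poles. Hence $\sigma>0$ on a whole spheroid whenever
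\begin{equation}
m'\ge0,\qquad (r^2+a^2)m''+\frac{2a^2m'}{r}<0 .
\label{pos}
\end{equation}

\begin{corollary}
Consider any black hole with the mass function (\ref{BV}), either rotating, or static with two distinct horizons. There are $R<r_+$ and smooth stationary axisymmetric metrics on $\mathbb R^4$, uniformly as close to it as desired, that coincide with it for $r\ge R$ and have $\sigma>0$ everywhere.
\end{corollary}

\noindent\textit{Proof.} From (\ref{zeta}) we have $r\zeta'<-\zeta$, so $m''<(\zeta-2)m'/r$. Condition (\ref{pos}) therefore holds if $(r^2+a^2)\zeta\le2r^2$. For $r\ge\max(a,r_M)$, the inequality $E_M\ge0$ gives
\[
(r^2+a^2)\zeta\le\frac{ar}{\arctan(a/r)}\le\frac4\pi r^2<2r^2,
\]
where the middle expression means $r^2$ if $a=0$. By (\ref{hidden}) we can choose $R$ with $\max(a,r_M)<R<r_+$. Then $E_M(R)>0$, and $\sigma>0$ for all $r\ge R$. The slices are spacelike because $g^{00}=1+2H>0$, so (\ref{crit}) applies to $B=\{r<R\}$. $\square$

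\begin{corollary}
Let $0<a\le M$ and $0<R_1<M-\sqrt{M^2-a^2}$. There is a smooth stationary axisymmetric metric on $\mathbb R^4$, without closed causal curves, that is exactly Kerr for $r\ge R_1$ and has $\sigma>0$ for $r<R_1$. Its core is circular, so $\sigma$ is the same for all axisymmetric choices of the stationary time coordinate.
\end{corollary}

\noindent\textit{Proof.} Set $m=M$ for $r\ge R_1$, and $m=M\left(1-e^{-M/(R_1-r)}\right)$ for $R\le r<R_1$. Here $m'>0$, and $m''/m'\to-\infty$ and $E_M\to M$ as $r\to R_1$. For $R$ close to $R_1$ we thus have (\ref{pos}) on $[R,R_1)$ and $E_M(R)>0$. Continue $m$ smoothly inward, with $0\le m\le M$ and $m=0$ near $r=0$. Then $\Delta>0$ on $[0,R_1]$.

Let $0\le\chi(r)\le1$ be smooth, equal to $1$ for $r\le R$ and to $0$ for $r\ge R_1$. With $\varphi$ the Cartesian azimuth, introduce
\[
\tilde t=t-\int_0^r\chi\,\frac{2mr}{\Delta}\,dr,\qquad
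\tilde\varphi=\varphi-\int_0^r\chi\left(\frac a\Delta-\frac{a}{r^2+a^2}\right)dr .
\]
This change is the identity near $D$. It gives Boyer--Lindquist coordinates for $r\le R$, in which the metric is invariant under $(\tilde t,\tilde\varphi)\to(-\tilde t,-\tilde\varphi)$. It preserves $d^3x$, and it leaves $\sigma$ unchanged by circularity. Moreover
\[
g^{\tilde t\tilde t}=1+2H+\chi(2-\chi)\frac{4m^2r^2}{\Sigma\Delta}>0 .
\]
Now apply (\ref{crit}) and the last part of Theorem 3 to $B=\{r<R\}$. For the resulting metric $\tilde t$ is still a time function, which excludes closed causal curves. $\square$

\section{Discussion and Final Remarks}

We have studied the sign and size of the Einstein and M\o ller energies of stationary regular black holes. For the rotating Balart--Vagenas metric the energies are given by (\ref{EBV}), and the momenta vanish. Table I lists the limiting and particular cases.

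\begin{table}[h]
\caption{Limiting and particular cases of (\ref{EBV}), with $s=q^2/Mr$.}
\begin{tabular}{|c|c|c|c|c|}
\hline
Case & $r\to\infty$ or $q=0$ & $a=0$ & $\beta\to0$ & $\beta\to\infty$\\
\hline
Einstein & $M$ & $m$ & $(M-q^2K_E/r^2)\,e^{-s}$ & $(M-q^2K_E/2r^2)\,e^{-s/2}$\\
M\o ller & $M$ & $m-rm'$ & $(M-q^2K_M/r^2)\,e^{-s}$ & $(M-q^2K_M/2r^2)\,e^{-s/2}$\\
\hline
\end{tabular}
\end{table}

In the static case, the equation $\zeta=1$ can be solved with the Lambert function $W$:
\[
r_M=\frac{q^2}{M\left[1+\beta\,W\!\left(\beta^{-1}e^{-1/\beta}\right)\right]} .
\]
As shown in Section 4, this radius lies between the two horizons. The region of negative M\o ller energy therefore extends beyond the inner horizon, contrary to a remark in \cite{rrgi}. By (\ref{hidden}) it remains hidden behind the event horizon, with or without rotation.

The positivity of the Einstein energy found in \cite{rrgi} is special to $a=0$. The two prescriptions do, however, respond very differently to slow rotation. Since $K_E\le a^2/3r$, we have $I_E(R)\ge3R^2/2a^2$. The unavoidable negative Einstein energy in (\ref{bounds}) is thus exponentially small as $a\to0$, while the unavoidable negative M\o ller energy is linear in $a$.

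Theorems 1 and 2 make no assumption about the source. In the Kerr--Schild class, negative M\o ller energy appears because regularity forces $H$ to vanish somewhere, and a positive M\o ller density would not allow this. Theorem 3 shows that the Kerr--Schild form is essential. Corollaries 1 and 2 exhibit regular black holes in which every region of a time slice has non-negative Tolman mass. A region of negative Tolman mass, which is forced in the setting of \cite{zas}, is therefore still forced for rotating Kerr--Schild metrics, but not for rotating regular black holes in general.

Some limitations should be stated. The sources of the rotating and modified metrics are defined through Einstein's equations, and we do not claim that they arise from nonlinear electrodynamics or obey an energy condition. Each metric in Theorem 3 is smooth, but its curvature is not bounded uniformly in $k$. In Corollary 1 the density refers to the slices $t=\text{const}$ of the original Kerr--Schild time, whereas in Corollary 2 it is independent of the axisymmetric slicing. It remains open whether a core of positive M\o ller density can be supported by a specified matter model, and how small its curvature can be.

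\end{document}
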